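\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fpt}{\mathrm{FPT}}
\newcommand{\Wone}{\mathrm{W[1]}}
\newcommand{\mincore}{\textsc{MinCore}}
\newcommand{\gapcore}{\textsc{Gap-Core}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\title{Fixed-parameter Approximability of Minimum Unsatisfiable Cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unsatisfiable core of a constraint satisfaction instance is a set of constraints that cannot all be satisfied. For a finite constraint language $\Gamma$ over an arbitrary finite domain, $\mincore(\Gamma)$ asks for a smallest core of an instance built from $\Gamma$. We determine when this problem is fixed-parameter approximable, that is, when a core of size $g(k)$ can be found in time $f(k)\cdot n^{O(1)}$ whenever one of size $k$ exists:
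\begin{itemize}
\item if $\Gamma$ has bounded width, this is possible even in polynomial time;
\item for every other $\Gamma$, no computable $f$ and $g$ suffice, unless $\fpt=\Wone$.
\end{itemize}
The lower bound comes from a deterministic reduction from \textsc{Clique} to linear equations with three variables each. It follows that, unless $\fpt=\Wone$, the length of a shortest refutation of a 3-CNF formula cannot be approximated within any computable function of the optimum. This holds for resolution, and equally for Frege and extended Frege systems.
\end{abstract}

\section{Introduction}

A constraint satisfaction problem (CSP) asks whether variables over a finite domain can be given values that meet a list of local conditions. When they cannot, there are two natural ways to locate the conflict. One may look for few constraints whose removal makes the instance satisfiable, which is the problem \textsc{MinCSP}. Or one may look for few constraints that are unsatisfiable by themselves. Such a set is an \emph{unsatisfiable core}. Cores are the usual form in which solvers explain a negative answer, and the clauses used by any refutation of a formula form a core.

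Both questions can be asked for a fixed finite set $\Gamma$ of allowed relations, with the aim of classifying all such sets. We write $\mincore(\Gamma)$ for the problem of finding a smallest core. A core of size $k$ can be found in time $n^{O(k)}$ by trying all subsets. Fellows, Szeider, and Wrightson \cite{FSW} showed that running time $f(k)\cdot n^{O(1)}$ is unlikely: finding small cores and finding short resolution refutations of CNF formulas are both $\Wone$-complete. De Haan, Kanj, and Szeider \cite{HKS} continued this study for restricted classes of formulas and for CSPs. These results concern exact optimization, and leave open whether a small core can be found if we accept a somewhat larger one.

We call $\mincore(\Gamma)$ \emph{fixed-parameter approximable} (FPA) if there are computable functions $f,g$ and an algorithm that, in time $f(k)\cdot n^{O(1)}$, either returns a core of size at most $g(k)$ or correctly reports that there is no core of size at most $k$. Bonnet, Egri, Lin, and Marx \cite{BELM} classified the Boolean languages for which \textsc{MinCSP} has such an algorithm with $g(k)=O(k)$. We obtain a classification for cores that covers all finite domains and all functions $g$. The dividing line is \emph{bounded width}, the property that local consistency checking decides satisfiability.

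\begin{theorem}\label{th:main}
Let $\Gamma$ be a finite constraint language over a finite domain.
\begin{enumerate}
\item If $\Gamma$ has bounded width, then $\mincore(\Gamma)$ has an FPA algorithm, and it runs in polynomial time.
\item Otherwise, $\mincore(\Gamma)$ has no FPA algorithm, unless $\fpt=\Wone$.
\end{enumerate}
\end{theorem}

For example, given a graph with a non-3-colourable subgraph of $k$ edges, one cannot efficiently find such a subgraph whose size is bounded by any computable function of $k$. Horn formulas, for which \textsc{MinCSP} has no FPA algorithm unless $\fpt=\mathrm{W[P]}$ \cite{BELM}, fall on the easy side.

Every language of unbounded width can simulate linear equations \cite{BK}, so the central case is the following.

\begin{theorem}\label{th:lin}
Let $p$ be a prime and $g$ a computable function. Given an integer $k$ and a system of equations $\pm x\pm y\pm z=b$ over $\Z_p$, it is $\Wone$-hard to distinguish the case that some $k$ of the equations are unsatisfiable from the case that every set of at most $g(k)$ equations is satisfiable.
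\end{theorem}

With no bound on the number of variables per equation, finding a small inconsistent subsystem is a form of \textsc{Nearest Codeword}. That problem is $\Wone$-hard to approximate within polylogarithmic factors over $\Z_2$ \cite{BELM} and within constant factors over every finite field \cite{BBE,BCGR}. For the related minimum distance problem, constant-factor hardness was recently derandomized \cite{HLLO}, and the exact problem has been studied for sparse parity-check matrices \cite{JPLWY}. See \cite{Gao} for recent polynomial-factor NP-hardness results. Hardness for long equations, whatever the ratio, does not give Theorem~\ref{th:lin}. Splitting an equation with $w$ variables into short ones multiplies the size of a core by about $w$, so $w$ has to be bounded in terms of the parameter, independently of both the input size and $g$.

Short equations can be written as clauses, and this has a consequence in proof complexity. Alekhnovich, Buss, Moran, and Pitassi \cite{ABMP} proved that minimum proof length is NP-hard to approximate within a factor $2^{\log^{1-o(1)}n}$ in most natural proof systems. This does not exclude an approximation within a polynomial of the optimum. For resolution, much stronger results are known \cite{AR,AM}, but they rely on lower bounds for that system. For Frege and extended Frege systems, proof search is known to be hard under cryptographic assumptions \cite{KP,BPR}, and we know of no result that excludes a polynomial approximation under a worst-case hypothesis. We exclude every computable approximation, for all of these systems at once.

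\begin{theorem}\label{th:proofs}
Fix one of resolution, cutting planes, polynomial calculus, Frege, or extended Frege, and a computable function $g$. Given an unsatisfiable 3-CNF formula and an integer $k$, it is $\Wone$-hard to distinguish the case that the formula has a refutation with at most $k$ lines from the case that all its refutations have more than $g(k)$ lines.
\end{theorem}

Here the clauses of the formula are the axioms, and the short refutations are much shorter than the formula. The theorem therefore does not show that Frege systems are non-automatable, since an automating algorithm may return a proof whose length is polynomial in the size of the formula.

We take from \cite{BELM} the idea that replacing constraints by gadgets of constant size preserves FP-approximability, which makes algebraic classification theorems applicable. Our counting step resembles the one in their way of creating a gap for linear dependence, built on Lin's biclique theorem \cite{Lin18}: Vandermonde blocks force the members of a dependent set to overlap heavily, and a counting argument shows that a heavily overlapping set is large. The gap obtained in this way is limited by the size of the gadget. We avoid such a limit by comparing the size of a set with its \emph{dimension}. Our equations are labelled by polynomials, and the variables record residues of the labels. A Vandermonde determinant shows that a set of labels with many common residues has far more elements than dimensions. We then colour the labels so that no colour class contains such a set of size at most $g(k)$. The colours are few enough that we can try all combinations, and $g$ affects only the factor $f(k)$ in the running time.

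Several ingredients are due to others. The determinant argument (Lemma~\ref{lem:design}) is the subspace design of Guruswami and Kopparty \cite{GK}. The colour classes are subspace-evasive sets \cite{DL,ST}, which we obtain by a dimension count in the manner of Bukh's algebraic constructions \cite{Bukh}. Lemma~\ref{lem:crowded} is close in spirit to the list-recovery bounds for subspace designs in \cite{BCDZ}. Indexing linear combinations of the edges of a clique by a grid follows Lin's gap reduction for \textsc{Clique} \cite{Lin21}.

Section~\ref{sec:prelim} gives the definitions. Section~\ref{sec:width} reduces linear equations to every language of unbounded width and restates Theorem~\ref{th:main} in a precise form. Section~\ref{sec:alg} contains the algorithm, Section~\ref{sec:lin} proves Theorem~\ref{th:lin}, and Section~\ref{sec:cons} derives Theorem~\ref{th:proofs} and a similar result for subgraphs of prescribed minimum degree.

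\section{Preliminaries}\label{sec:prelim}

\textbf{Instances and cores.} A \emph{constraint language} $\Gamma$ is a finite set of relations over a finite domain $D$. An instance of $\mathrm{CSP}(\Gamma)$ is a multiset of constraints, each applying a relation of $\Gamma$ to a tuple of variables. A \emph{core} is an unsatisfiable sub-multiset, and its size is its number of constraints. For a function $g$ we consider the following promise problem.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
$\gapcore(\Gamma,g)$\\
\emph{Instance:} An instance of $\mathrm{CSP}(\Gamma)$ and an integer $k$.\\
\emph{Parameter:} $k$.\\
\emph{Problem:} Distinguish between the following cases.\\
\hspace*{1.5em}(yes) There is a core of size at most $k$.\\
\hspace*{1.5em}(no) There is no core of size at most $g(k)$.
\end{minipage}}
\end{center}

An FPA algorithm that returns cores of size at most $g(k)$ solves $\gapcore(\Gamma,g)$. We assume throughout that $g$ is nondecreasing and $g(k)\ge k$, since increasing $g$ only strengthens a hardness statement.

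\textbf{Reductions.} All reductions are deterministic many-one FPT reductions. They start from the $\Wone$-hard problem \textsc{Multicoloured Clique} \cite{Cygan}: given a graph $G$ with vertex classes $V_1,\dots,V_\kappa$, decide whether it has a clique with one vertex in each class. The parameter is $\kappa$, and we assume that $\kappa\ge3$ and that $G$ has at least one edge.

\textbf{Signed equations.} A \emph{signed equation} has the form $\pm\xi_1\pm\dots\pm\xi_w=b$, where the variables are distinct and $b\in\{0,1\}$. It can be read over $\Z_p$ for any prime $p$. Let $\Lin_p$ be the language of the ternary relations on $\Z_p$ defined by signed equations with $w=3$.

\begin{definition}
A set of signed equations is \emph{cancelling} if exactly one right-hand side is $1$ and every variable in it occurs exactly twice, with opposite signs. A system is \emph{$t$-peelable} if every nonempty set of at most $t$ of its equations has a variable that occurs in exactly one of them.
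\end{definition}

\begin{lemma}\label{lem:peel}
Over $\Z_p$, a cancelling set is unsatisfiable, and every set of at most $t$ equations of a $t$-peelable system is satisfiable.
\end{lemma}
\begin{proof}
The equations of a cancelling set add up to $0=1$. For the second statement, set aside an equation with a variable that occurs in no other equation of the set. Satisfy the rest by induction, and then solve for that variable.
\end{proof}

\section{Bounded width and a gadget reduction}\label{sec:width}

Fix an integer $\ell$. The \emph{$\ell$-consistency procedure} marks partial assignments that are defined on at most $\ell$ variables. In round $0$ it marks those that violate a constraint whose variables they all assign. In round $i+1$ it marks an unmarked assignment $h$ if, by the end of round $i$,
\begin{itemize}
\item some restriction of $h$ is marked, or
\item $h$ assigns fewer than $\ell$ variables, and for some further variable $v$ all $|D|$ extensions of $h$ to $v$ are marked.
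\end{itemize}
The procedure \emph{rejects} if it marks the empty assignment. We say that $\Gamma$ has \emph{width $\ell$} if every unsatisfiable instance of $\mathrm{CSP}(\Gamma)$ is rejected, and \emph{bounded width} if it has width $\ell$ for some $\ell$. This is the pebble game form of the usual definition \cite{FV,KV}.

A relation is \emph{pp-definable} from $\Gamma$ if it is defined by an existentially quantified conjunction of constraints from $\Gamma$ and equalities. We use the characterization of bounded width by Barto and Kozik, expressed through the pp-powers of Barto, Opr\v{s}al, and Pinsker.

\begin{theorem}[\cite{BK,BOP}; see also \cite{BKW}]\label{th:BK}
If $\Gamma$ does not have bounded width, then $\Lin_p$ is homomorphically equivalent to a pp-power of $\Gamma$ for some prime $p$. That is, there are an integer $d$, maps $\iota:\Z_p\to D^d$ and $\rho:D^d\to\Z_p$, and for each $R\in\Lin_p$ a relation $\widehat R\subseteq (D^d)^3$ pp-definable from $\Gamma$, such that $\iota$ maps $R$ into $\widehat R$ and $\rho$ maps $\widehat R$ into $R$.
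\end{theorem}

The equalities in a pp-definition need attention. Merging variables along a long chain of equalities could turn a large core into a small one. The next proof avoids such chains.

\begin{lemma}\label{lem:gadget}
Suppose that $\Gamma$ does not have bounded width. There are a prime $p$, a constant $C$, and a polynomial-time algorithm with the following property. Given a system $S$ of signed equations with three variables each, it replaces every $e\in S$ by a set $I_e$ of at most $C$ constraints from $\Gamma$, so that each $S'\subseteq S$ is satisfiable over $\Z_p$ if and only if $\bigcup_{e\in S'}I_e$ is satisfiable.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{th:BK}, and let $\iota_j:\Z_p\to D$ be the $j$-th coordinate of $\iota$. Fix a pp-definition of each $\widehat R$. Equalities involving a quantified variable can be removed by substitution, so we assume that all equalities are between free variables.

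For a variable $v$ of $S$ and $j\in[d]$, let $\langle v,j\rangle$ be a variable named by the pair $(v,\iota_j)$ if $\iota_j$ is not constant. If $\iota_j$ is constant, let $\langle v,j\rangle$ be a variable named by $\iota_j$ alone, and hence common to all $v$. For an equation $e=R(v_1,v_2,v_3)$, substitute the variables $\langle v_i,j\rangle$ into the definition of $\widehat R$ and use fresh quantified variables.

After this substitution, the two sides of every equality are the same variable. Indeed, suppose that the equality relates coordinates $j$ and $j'$. Any two arguments of $R$ can take any pair of values, and $\iota$ maps $R$ into $\widehat R$. If the coordinates belong to the same argument, it follows that $\iota_j=\iota_{j'}$. If they belong to different arguments, then $\iota_j(a)=\iota_{j'}(a')$ for all $a,a'\in\Z_p$, so the two maps are equal and constant. We drop the equalities and let $I_e$ consist of the remaining constraints.

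If $\beta$ satisfies $S'$, then setting $\langle v,j\rangle$ to $\iota_j(\beta(v))$ is well defined, and it extends to a solution of $\bigcup_{e\in S'}I_e$. Conversely, given a solution of this union, applying $\rho$ to the values of $(\langle v,1\rangle,\dots,\langle v,d\rangle)$ for each $v$ gives a solution of $S'$.
\end{proof}

We can now state the classification in full.

\begin{theorem}\label{th:full}
Let $\Gamma$ be a constraint language over $D$ with relations of arity at most $r$.
\begin{enumerate}
\item If $\Gamma$ has width $\ell$, then a polynomial-time algorithm finds, in every unsatisfiable instance, a core of size at most $|D|^{(rk|D|+1)^\ell}$, where $k$ is the size of a smallest core.
\item If $\Gamma$ does not have bounded width, then $\gapcore(\Gamma,g)$ is $\Wone$-hard for every computable $g$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:main} is immediate from this. Statement 1 is proved in Section~\ref{sec:alg}. For statement 2, take $p$ and $C$ from Lemma~\ref{lem:gadget}, apply Theorem~\ref{th:lin} with the function $k\mapsto g(Ck)$, and replace the equations by their gadgets. An unsatisfiable set of $k$ equations gives a core of size at most $Ck$. A core of size at most $g(Ck)$ meets at most $g(Ck)$ of the sets $I_e$, and the corresponding equations are unsatisfiable.

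\section{Languages with an FPA algorithm}\label{sec:alg}

\begin{proof}[Proof (of Theorem~\ref{th:full}, statement 1)]
Run the $\ell$-consistency procedure. With each marked assignment $h$, store a set $W(h)$ of constraints that no extension of $h$ satisfies. In round $0$ this is the violated constraint. Later it is the set stored with the marked restriction, or the union of the sets stored with the $|D|$ marked extensions. By induction, an assignment marked in round $i$ has $|W(h)|\le|D|^i$. We return the set stored with the empty assignment. There are polynomially many partial assignments, so this takes polynomial time.

Let $J$ be a core of size $k$. It has at most $rk$ variables, and these have at most $T=(rk|D|+1)^\ell$ partial assignments of size at most $\ell$. When run on $J$ alone, the procedure rejects, and it marks a new assignment in every round until it does so. Hence it rejects within $T$ rounds. Whatever is marked by round $i$ in $J$ is also marked by round $i$ in the whole instance. Thus the returned core has size at most $|D|^T$.
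\end{proof}

\section{Hardness of sparse linear equations}\label{sec:lin}

Most of the work goes into a reduction to equations whose length depends on $\kappa$. What matters in the following statement is that $L$ and $w$ do not depend on $t$.

\begin{theorem}\label{th:long}
There are computable functions $L(\kappa)$ and $w(\kappa)\ge4$ with the following property. Given an instance $G$ of \textsc{Multicoloured Clique} and an integer $t\ge2$, one can construct in time $f(\kappa,t)\cdot|G|^{O(1)}$, for a computable $f$, a system of signed equations with $w(\kappa)$ variables each, such that
\begin{itemize}
\item (yes) if $G$ has a multicoloured clique, then the system contains a cancelling set of $L(\kappa)$ equations;
\item (no) otherwise, the system is $t$-peelable.
\end{itemize}
\end{theorem}

We first deduce the version with three variables per equation. By Lemma~\ref{lem:peel}, it implies Theorem~\ref{th:lin}.

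\begin{corollary}\label{cor:three}
Let $g$ be computable. Given $k$ and a system of signed equations with three variables each, it is $\Wone$-hard to distinguish the case that the system contains a cancelling set of $k$ equations from the case that it is $g(k)$-peelable.
\end{corollary}
\begin{proof}
Let $k=L(w-2)$ and apply Theorem~\ref{th:long} with $t=g(k)$. Using fresh variables $a_1,\dots,a_{w-3}$, replace each equation $\sum_{j=1}^w\epsilon_j\xi_j=b$ by the chain of $w-2$ equations
\begin{align*}
\epsilon_1\xi_1+\epsilon_2\xi_2-a_1&=0,\\
a_j+\epsilon_{j+2}\xi_{j+2}-a_{j+1}&=0\qquad(1\le j\le w-4),\\
a_{w-3}+\epsilon_{w-1}\xi_{w-1}+\epsilon_w\xi_w&=b.
\end{align*}
The chains of a cancelling set form a cancelling set. Now consider a nonempty set of at most $t$ new equations in which no variable occurs exactly once. Each fresh variable occurs in just two consecutive equations of its chain, so the set is a union of whole chains. These chains come from at most $t$ original equations in which no variable occurs exactly once. Hence the new system is $t$-peelable whenever the original one is.
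\end{proof}

\subsection{Sets of polynomials with many common residues}

Let $q\ge2$ and $m\ge3t$. Let $\F$ be a finite field with $|\F|>qm$, and let $\gamma$ generate its multiplicative group. We write $\F[X]_{<n}$ for the space of polynomials of degree less than $n$. For $s\in[q]$, put
\[
Z_s=\prod_{j=0}^{m-1}\bigl(X-\gamma^{sm+j}\bigr),
\]
and let $\pi_s(P)$ be the remainder of $P$ modulo $Z_s$. Then $\pi_s:\F[X]_{<2m}\to\F[X]_{<m}$ is linear and fixes every polynomial of degree less than $m$. Denote its kernel by $H_s$. We include the proof of the following lemma because it is short.

\begin{lemma}[Guruswami and Kopparty \cite{GK}]\label{lem:design}
Every subspace $W\subseteq\F[X]_{<2m}$ of dimension at most $t$ satisfies $\sum_{s\in[q]}\dim(W\cap H_s)\le3\dim W$.
\end{lemma}
\begin{proof}
Let $d=\dim W\ge1$, and choose a basis $P_1,\dots,P_d$ of monic polynomials with distinct degrees $n_1,\dots,n_d$. Consider
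\[
\Delta(X)=\det\bigl(P_j(\gamma^iX)\bigr)_{0\le i<d,\ 1\le j\le d}.
\]
The coefficient of $X^{n_1+\dots+n_d}$ is the Vandermonde determinant of $\gamma^{n_1},\dots,\gamma^{n_d}$. These elements are distinct, since $\gamma$ has order at least $qm\ge2m$. So $\Delta$ is nonzero, and its degree is less than $2md$.

Let $d_s=\dim(W\cap H_s)$. A change of basis multiplies $\Delta$ by a nonzero constant, so for a given $s$ we may assume that $d_s$ of the basis polynomials lie in $H_s$. Their columns vanish at $X=\gamma^{sm+j}$ for every $0\le j\le m-d$. Each of these points is therefore a root of $\Delta$ of multiplicity at least $d_s$. The points are distinct over all $s$ and $j$, so $(m-d+1)\sum_s d_s<2md$. The lemma follows because $m-d+1>2m/3$.
\end{proof}

For a nonempty set $M\subseteq\F[X]_{<2m}$, let $\dim M$ be the dimension of the span of all differences of its elements.

\begin{definition}
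An element $P\in M$ \emph{collides at $s$ in $M$} if $\pi_s(P)=\pi_s(P')$ for some $P'\in M\setminus\{P\}$. For a real $a>0$, a nonempty set $M$ is \emph{$a$-crowded} if each of its elements collides in $M$ at $a$ or more indices.
\end{definition}

A collision at $s$ gives a nonzero difference in $H_s$. By Lemma~\ref{lem:design}, every $a$-crowded set $M$ with $|M|\le t$ therefore satisfies
\begin{equation}\label{eq:dim}
\dim M\ge a/3.
\end{equation}
Crowded sets do exist: in characteristic $2$, take the subset sums of one nonzero vector from each $H_s$. The next lemma shows that every crowded set resembles this example in being far larger than its dimension.

\begin{lemma}\label{lem:crowded}
For every integer $r\ge0$ and rational $\varepsilon\in(0,1]$ one can compute a number $q_0(r,\varepsilon)$, independent of $t$, $m$, and $\F$, such that the following holds for all $q\ge q_0(r,\varepsilon)$. Every $\varepsilon q$-crowded set $M$ with $|M|\le t$ satisfies $|M|\ge q^{r/2}\dim M$.
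\end{lemma}
\begin{proof}
We use induction on $r$. The case $r=0$ holds because $|M|>\dim M$. For the step from $r$ to $r+1$, assume $q\ge q_0(r,\varepsilon/2)$ and let $M$ be $\varepsilon q$-crowded with $|M|\le t$.

Call a nonempty subset of $M$ \emph{small} if it has fewer than $N=\varepsilon q^{r/2+1}/6$ elements. By the induction hypothesis and \eqref{eq:dim}, a small set $C$ is not $(\varepsilon q/2)$-crowded. So some $P\in C$ collides in $C$ at fewer than $\varepsilon q/2$ indices, although it collides in $M$ at $\varepsilon q$ or more. We conclude:
\begin{itemize}
\item[($*$)] for every small $C$ there are at least $\varepsilon q/2$ indices $s$ such that $\pi_s(P)=\pi_s(P')$ for some $P\in C$ and $P'\in M\setminus C$.
\end{itemize}

Start with the edgeless graph on $M$ and perform $T=\lfloor q/6\rfloor$ steps. In step $i$, choose $s_i\in[q]$ uniformly and independently, and join all pairs with the same image under $\pi_{s_i}$. By ($*$), each small component is joined to another component with probability at least $\varepsilon/2$ in each step. A small component created by a step contains at least two previous small components. Hence each step multiplies the expected number of small components by at most $1-\varepsilon/4$. There are never more than $|M|/N$ other components. The final number $Y$ of components thus satisfies
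\[
\mathbb{E}[Y]\le|M|\Bigl(\frac1N+(1-\varepsilon/4)^T\Bigr).
\]

Let $W$ be the span of the differences of elements of $M$, let $d=\dim W$, and put $U=\sum_{i\le T}(W\cap H_{s_i})$. By Lemma~\ref{lem:design}, $\mathbb{E}[\dim U]\le 3dT/q\le d/2$. Each component lies in a single coset of $U$, so $d\le\dim U+Y$. Taking expectations gives
\[
\frac d2\le|M|\Bigl(\frac{6}{\varepsilon q^{r/2+1}}+(1-\varepsilon/4)^{\lfloor q/6\rfloor}\Bigr).
\]
For all $q$ above a threshold computable from $r$ and $\varepsilon$, each of the two terms in the parentheses is at most $q^{-(r+1)/2}/4$. Then $|M|\ge q^{(r+1)/2}d$.
\end{proof}

\subsection{A colouring that excludes crowded sets}

We now colour $\F^{2m}$ so that each small monochromatic set has dimension proportional to its size. The number of colours is only the $L$-th root of $|\F|^m$, which will allow us to enumerate the colours of $L$ vectors simultaneously.

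\begin{lemma}\label{lem:colour}
Given $t\ge2$ and $L\ge1$, let $m=t^2L$. One can compute a finite field $\F_0$ and a tuple $\chi$ of $t^2$ polynomials over $\F_0$ in $2m$ variables with the following property. If $\F$ is a finite extension of $\F_0$, and $\chi$ is constant on a set $M\subseteq\F^{2m}$ with $2\le|M|\le t$, then $|M|<6L\dim M$.
\end{lemma}
\begin{proof}
We work over the algebraic closure $\overline\F_2$. Let $\cF$ be the affine space of all $t^2$-tuples of polynomials of degree less than $t$ in $2m$ variables. Fix integers $d\ge1$ and $n$ with $6Ld\le n\le t$. Call $\chi\in\cF$ \emph{$(d,n)$-bad} if it is constant on some $n$ distinct points of an affine subspace of dimension at most $d$.

Such points can be written as $p_i=p+\sum_{j\le d}\lambda_{ij}v_j$ for $i\in[n]$. The choices of $p$, $v_j$, and $\lambda_{ij}$ that give distinct points form an open subset $\Omega$ of an affine space of dimension $2m(d+1)+nd$. Polynomials of degree less than $t$ can take arbitrary values at $n\le t$ distinct points. So for each element of $\Omega$, the condition $\chi(p_1)=\dots=\chi(p_n)$ defines a linear subspace of $\cF$ of codimension $t^2(n-1)$. Since $nd<t^2$, we have
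\[
2m(d+1)+nd<t^2(4Ld+1)\le t^2(6Ld-1)\le t^2(n-1).
\]
The variety of pairs in $\Omega\times\cF$ satisfying the condition therefore has dimension less than $\dim\cF$. Its projection to $\cF$, which is the set of $(d,n)$-bad tuples, lies in a proper closed subset.

There are finitely many pairs $(d,n)$, and $\cF$ is irreducible. Hence some $\chi\in\cF$ is not bad for any of them. Its coefficients generate a finite field $\F_0$, and it has the stated property. To find such a tuple, enumerate the elements of $\cF$ and test each one. The test is effective, because badness is the solvability of an explicit system of polynomial equations and inequations over $\overline\F_2$.
\end{proof}

\subsection{From Clique to linear equations}

\begin{proof}[Proof (of Theorem~\ref{th:long})]
Let $G$ have vertex classes $V_1,\dots,V_\kappa$ and edge set $E$. Let $\cA$ be the set of two-element subsets of $[\kappa]$, with a fixed linear order, and let $c=|\cA|$. For $\alpha=\{i,j\}\in\cA$, let $E_\alpha$ be the set of edges between $V_i$ and $V_j$. Two members of $\cA$ are \emph{adjacent} if they share exactly one index. Each member is adjacent to $2(\kappa-2)$ others, and the adjacency graph is connected.

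\medskip\noindent\textbf{Parameters.} Put
\[
q=\max\{6c,\ q_0(2c,1/(2c))\},\qquad L=cq^{c-1},\qquad w=2q(\kappa-2),\qquad m=t^2L.
\]
The first three numbers depend only on $\kappa$, and $m\ge3t$. Compute $\F_0$ and $\chi$ by Lemma~\ref{lem:colour}. Let $\F$ be the smallest extension of $\F_0$ with $|\F|>qm$ and $|\F|^m\ge|E|$. Then
\begin{equation}\label{eq:size}
|\F|^m\le(|\F_0|\,qm)^m\,|E|.
\end{equation}
We identify $\F[X]_{<2m}$ with $\F^{2m}$, so that $\chi$ applies to polynomials.

For $M\subseteq\F[X]_{<2m}$, let $\sh(M)$ be the number of pairs $(P,s)$ such that $P\in M$ collides at $s$ in $M$. The two preceding subsections combine as follows.

\begin{claim}\label{cl:few}
If $1\le|M|\le t$ and $\chi$ is constant on $M$, then $\sh(M)<q|M|/c$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:few}]
The set $M$ is not $(q/(2c))$-crowded. Otherwise it would have at least two elements, and Lemma~\ref{lem:crowded} would give $|M|\ge q^c\dim M\ge6L\dim M$, contrary to Lemma~\ref{lem:colour}. So some $P\in M$ collides at fewer than $q/(2c)$ indices. For each such index $s$, deleting $P$ removes the pair $(P,s)$ from the count, and at most one other pair $(P',s)$. Nothing changes at the other indices. Hence $\sh(M)<\sh(M\setminus\{P\})+q/c$. The claim follows by induction on $|M|$, with $\sh(\emptyset)=0$.
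\renewcommand{\qedsymbol}{$\lrcorner$}\end{proof}

\noindent\textbf{Construction of the system.} Fix an injective map $x$ from $E$ to $X^m\cdot\F[X]_{<m}$. A \emph{label for $\alpha$} is a polynomial
\[
P=u+x(e)\qquad\text{with }u\in\F[X]_{<m}\text{ and }e\in E_\alpha.
\]
A label determines its edge $e$. If $\beta$ is adjacent to $\alpha$ and $\alpha\cap\beta=\{i\}$, let $v(P,\beta)$ be the endpoint of $e$ in $V_i$.

Consider the grid $[q]^{\cA}$. A \emph{line in direction $\alpha$} is a set of $q$ points that agree in all coordinates other than $\alpha$. There are $L$ lines, and each point lies on exactly one line in each direction. A \emph{signature} is a map $\sigma$ from the lines to $\F^{t^2}$. There are $|\F|^{t^2L}=|\F|^m$ signatures.

The system has a variable $\xi(\sigma,z,\{\alpha,\beta\},y,v)$ for each signature $\sigma$, point $z$, adjacent pair $\{\alpha,\beta\}$, polynomial $y\in\F[X]_{<m}$, and vertex $v$. Fix one line $\Lambda_0$. For each signature $\sigma$, each line $\Lambda$, say in direction $\alpha$, and each label $P$ for $\alpha$ with $\chi(P)=\sigma(\Lambda)$, we introduce the equation
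\[
\mathrm{Eq}(\sigma,\Lambda,P):\qquad
\sum_{z\in\Lambda}\ \sum_{\beta\text{ adjacent to }\alpha}
\epsilon_{\alpha\beta}\,\xi\bigl(\sigma,z,\{\alpha,\beta\},\pi_{z_\alpha}(P),v(P,\beta)\bigr)=b_\Lambda.
\]
Here $\epsilon_{\alpha\beta}$ is $1$ if $\alpha<\beta$ and $-1$ otherwise, and $b_\Lambda$ is $1$ if $\Lambda=\Lambda_0$ and $0$ otherwise. This is a signed equation with $w$ distinct variables. The field $\F$ is used only to name the variables and equations. There are at most $L|\F|^{2m}|E|$ equations, so by \eqref{eq:size} the system can be built within the claimed time.

\medskip\noindent\textbf{(yes) case.} Let $v_1,\dots,v_\kappa$ form a multicoloured clique, with edges $e_\alpha\in E_\alpha$. For a point $z$, define
\[
y(z)=\sum_{\alpha\in\cA}\pi_{z_\alpha}(x(e_\alpha)).
\]
For a line $\Lambda$ in direction $\alpha$, take any $z\in\Lambda$ and define
\[
P_\Lambda=x(e_\alpha)+\sum_{\beta\ne\alpha}\pi_{z_\beta}(x(e_\beta)).
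\]
This does not depend on the choice of $z$, and it is a label for $\alpha$ with edge $e_\alpha$. The maps $\pi_s$ are linear and fix polynomials of degree less than $m$. Hence $\pi_{z_\alpha}(P_\Lambda)=y(z)$ for every $z\in\Lambda$.

Let $\sigma(\Lambda)=\chi(P_\Lambda)$, and consider the $L$ equations $\mathrm{Eq}(\sigma,\Lambda,P_\Lambda)$. Each variable in them has the form $\xi(\sigma,z,\{\alpha,\beta\},y(z),v_i)$ with $\alpha\cap\beta=\{i\}$. It occurs exactly in the equations of the two lines through $z$ in directions $\alpha$ and $\beta$, with opposite signs. Only $\Lambda_0$ has right-hand side $1$, so the set is cancelling.

\medskip\noindent\textbf{(no) case.} Suppose that $G$ has no multicoloured clique. Assume for contradiction that $\cM$ is a nonempty set of at most $t$ equations in which no variable occurs exactly once. Equations with different signatures have no variable in common, so we may assume that all of $\cM$ has the same signature $\sigma$. For each line $\Lambda$, let $M_\Lambda$ be the set of labels $P$ with $\mathrm{Eq}(\sigma,\Lambda,P)\in\cM$. The colouring $\chi$ is constant on $M_\Lambda$.

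An \emph{incidence} is a triple $(\Lambda,P,z)$ with $P\in M_\Lambda$ and $z\in\Lambda$. There are $q|\cM|$ incidences. If $\Lambda$ has direction $\alpha$, we say that the incidence has \emph{direction} $\alpha$ and \emph{type} $(z,\pi_{z_\alpha}(P))$. It is \emph{shared} if another incidence has the same direction and type, that is, if $P$ collides at $z_\alpha$ in $M_\Lambda$. By Claim~\ref{cl:few}, the number of shared incidences is
\begin{equation}\label{eq:upper}
\sum_\Lambda\sh(M_\Lambda)<q|\cM|/c.
\end{equation}

We show that every type $(z,y)$ that occurs is the type of some shared incidence. Suppose not. Then this type has at most one incidence in each direction. Take one of them, with direction $\alpha$ and label $P$, and let $\beta$ be adjacent to $\alpha$. The variable $\xi(\sigma,z,\{\alpha,\beta\},y,v(P,\beta))$ must occur in a second equation of $\cM$. That equation gives another incidence of type $(z,y)$, with direction $\alpha$ or $\beta$. Direction $\alpha$ is already taken, so the direction is $\beta$, and its label $P'$ satisfies $v(P',\alpha)=v(P,\beta)$.

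Since the adjacency graph is connected, the type has exactly one incidence in every direction. The labels of these incidences give edges $e_\alpha\in E_\alpha$, one for each $\alpha\in\cA$. Any two of these edges that meet a class $V_i$ have the same endpoint in it. So they form a multicoloured clique, which is a contradiction.

Thus each occurring type has at least one shared incidence. It has at most $c-1$ unshared ones, because these have distinct directions, all different from that of the shared incidence. It follows that at least $q|\cM|/c$ incidences are shared, contradicting \eqref{eq:upper}. Hence the system is $t$-peelable.
\end{proof}

\section{Hardness of short refutations and small subgraphs}\label{sec:cons}

Theorem~\ref{th:proofs} uses very little about the proof system. Call a refutation system for CNF formulas \emph{standard} if there is a nondecreasing computable function $h$ such that, for every 3-CNF formula $\varphi$,
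\begin{itemize}
\item[(P1)] if $\varphi$ has a refutation of length $n$, then it has a core of size at most $h(n)$;
\item[(P2)] if $\varphi$ has a core of size $n$, then it has a refutation of length at most $h(n)$.
\end{itemize}
The systems named in Theorem~\ref{th:proofs} are standard when length is the number of lines. Property (P1) holds by soundness, as a refutation with $n$ lines uses at most $n$ clauses. Property (P2) holds by completeness, as there are only finitely many 3-CNF formulas with $n$ clauses up to renaming variables. The same reasoning applies if length is the number of symbols, with each variable counted as one symbol.

\begin{proof}[Proof (of Theorem~\ref{th:proofs})]
We prove the statement for every standard system. Apply Theorem~\ref{th:lin} with $p=2$ and the function $g'(k)=h(g(h(4k)))$. Write each equation as four clauses. To make the formula unsatisfiable in both cases, add the clauses
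\[
a_0,\quad \neg a_0\vee a_1,\quad\dots,\quad\neg a_{n-1}\vee a_n,\quad\neg a_n
\]
on fresh variables, where $n=g'(k)$. Every proper subset of these $n+2$ clauses is satisfiable. The new parameter is $k'=h(4k)$.

In the yes case there is a core of size at most $4k$, so by (P2) there is a refutation of length at most $k'$. In the no case there is no core of size at most $g'(k)=h(g(k'))$. By (P1), every refutation then has length greater than $g(k')$.
\end{proof}

In particular, unless $\fpt=\Wone$, no polynomial-time algorithm can output a number between $s$ and $g(s)$, where $s$ is the length of a shortest Frege or extended Frege refutation of the input.

Peelability is a combinatorial property, so it also applies to problems that do not mention equations. For fixed $d\ge3$, finding a smallest subgraph of minimum degree at least $d$ is $\Wone$-hard \cite{ASS} and has no polynomial-time constant-factor approximation unless $\mathrm{P}=\mathrm{NP}$ \cite{APPSS}. We rule out every FPA algorithm for it.

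\begin{corollary}
Fix $d\ge3$ and a computable function $g$. It is $\Wone$-hard to distinguish graphs that have a nonempty subgraph of minimum degree at least $d$ on at most $k$ vertices from graphs that have none on at most $g(k)$ vertices.
\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor:three} with the function $k\mapsto g(10k+d-3)$. Form the bipartite incidence graph of equations and variables. For each variable, add a private copy of $K_4$ with one edge subdivided, and join the subdividing vertex to the variable. Finally, add $d-3$ apex vertices, each adjacent to all other vertices. The new parameter is $10k+d-3$.

A cancelling set of $k$ equations has $3k/2$ variables. These equations and variables, the copies attached to the variables, and the apex vertices induce a subgraph of minimum degree at least $d$ on $10k+d-3$ vertices.

Conversely, take a nonempty subgraph of minimum degree at least $d$ and delete the apex vertices. What remains is nonempty and has minimum degree at least $3$. Without the apex vertices, every equation and every vertex of an attached copy has degree exactly $3$. So if the subgraph meets an attached copy, it contains the whole copy and its variable, and if it contains an equation, it contains all three of its variables. Each variable in the subgraph has at most one neighbour in its copy, and hence at least two among the equations. The equations of the subgraph thus form a nonempty set in which no variable occurs exactly once. In the no case there are more than $g(10k+d-3)$ of them.
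\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABMP} M.~Alekhnovich, S.~Buss, S.~Moran, and T.~Pitassi. Minimum propositional proof length is NP-hard to linearly approximate. \emph{J. Symbolic Logic} 66, 2001.

\bibitem{AR} M.~Alekhnovich and A.~Razborov. Resolution is not automatizable unless W[P] is tractable. \emph{SIAM J. Comput.} 38, 2008.

\bibitem{APPSS} O.~Amini, D.~Peleg, S.~P\'erennes, I.~Sau, and S.~Saurabh. On the approximability of some degree-constrained subgraph problems. \emph{Discrete Appl. Math.} 160, 2012.

\bibitem{ASS} O.~Amini, I.~Sau, and S.~Saurabh. Parameterized complexity of finding small degree-constrained subgraphs. \emph{J. Discrete Algorithms} 10, 2012.

\bibitem{AM} A.~Atserias and M.~M\"uller. Automating resolution is NP-hard. \emph{J. ACM} 67, 2020.

\bibitem{BK} L.~Barto and M.~Kozik. Constraint satisfaction problems solvable by local consistency methods. \emph{J. ACM} 61, 2014.

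\bibitem{BKW} L.~Barto, A.~Krokhin, and R.~Willard. Polymorphisms, and how to use them. In \emph{The Constraint Satisfaction Problem}, Dagstuhl Follow-Ups 7, 2017.

\bibitem{BOP} L.~Barto, J.~Opr\v{s}al, and M.~Pinsker. The wonderland of reflections. \emph{Israel J. Math.} 223, 2018.

\bibitem{BCGR} H.~Bennett, M.~Cheraghchi, V.~Guruswami, and J.~Ribeiro. Parameterized inapproximability of the minimum distance problem over all fields and the shortest vector problem in all $\ell_p$ norms. STOC 2023. arXiv:2211.07900.

\bibitem{BBE} A.~Bhattacharyya, \'E.~Bonnet, L.~Egri, S.~Ghoshal, Karthik C.~S., B.~Lin, P.~Manurangsi, and D.~Marx. Parameterized intractability of Even Set and Shortest Vector Problem. \emph{J. ACM} 68, 2021.

\bibitem{BPR} M.~L.~Bonet, T.~Pitassi, and R.~Raz. On interpolation and automatization for Frege systems. \emph{SIAM J. Comput.} 29, 2000.

\bibitem{BELM} \'E.~Bonnet, L.~Egri, B.~Lin, and D.~Marx. Fixed-parameter approximability of Boolean MinCSPs. arXiv:1601.04935.

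\bibitem{BCDZ} J.~Brakensiek, Y.~Chen, M.~Dhar, and Z.~Zhang. Combinatorial bounds for list recovery via discrete Brascamp--Lieb inequalities. Preprint, 2025.

\bibitem{Bukh} B.~Bukh. Random algebraic construction of extremal graphs. \emph{Bull. London Math. Soc.} 47, 2015.

\bibitem{Cygan} M.~Cygan, F.~V.~Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DL} Z.~Dvir and S.~Lovett. Subspace evasive sets. STOC 2012.

\bibitem{FV} T.~Feder and M.~Y.~Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. \emph{SIAM J. Comput.} 28, 1998.

\bibitem{FSW} M.~R.~Fellows, S.~Szeider, and G.~Wrightson. On finding short resolution refutations and small unsatisfiable subsets. \emph{Theoret. Comput. Sci.} 351, 2006.

\bibitem{Gao} S.~Gao. Mathematics and efficiency of Song's CVP hardness reduction. arXiv:2610.39211, 2026.

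\bibitem{GK} V.~Guruswami and S.~Kopparty. Explicit subspace designs. \emph{Combinatorica} 36, 2016.

\bibitem{HKS} R.~de Haan, I.~Kanj, and S.~Szeider. On the parameterized complexity of finding small unsatisfiable subsets of CNF formulas and CSP instances. \emph{ACM Trans. Comput. Logic} 18, 2017.

\bibitem{HLLO} S.~Hirahara, B.~Lin, Y.~Liu, and K.~Ogitsuka. Deterministic parameterized inapproximability of the shortest vector and minimum distance problems. arXiv:2611.26273, 2026.

\bibitem{JPLWY} C.~Jia, Q.~Peng, K.~Liu, G.~Wang, and G.~Yan. On the intractability of the minimum distance problem for regular LDPC codes. arXiv:2606.23161, 2026.

\bibitem{KV} P.~G.~Kolaitis and M.~Y.~Vardi. A game-theoretic approach to constraint satisfaction. AAAI 2000.

\bibitem{KP} J.~Kraj\'\i\v{c}ek and P.~Pudl\'ak. Some consequences of cryptographical conjectures for $S^1_2$ and EF. \emph{Inform. and Comput.} 140, 1998.

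\bibitem{Lin18} B.~Lin. The parameterized complexity of the $k$-biclique problem. \emph{J. ACM} 65, 2018.

\bibitem{Lin21} B.~Lin. Constant approximating $k$-clique is W[1]-hard. STOC 2021.

\bibitem{ST} B.~Sudakov and I.~Tomon. Evasive sets, covering by subspaces, and point-hyperplane incidences. \emph{Discrete Comput. Geom.} 72, 2024.

\end{thebibliography}

\end{document}
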